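\documentclass{lmcs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,booktabs,hyperref}

\newcommand{\V}{\mathbf{V}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tru}{\mathsf{t}}
\newcommand{\fls}{\mathsf{f}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\sk}{\operatorname{sk}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Count}{\mathsf{Count}}
\newcommand{\state}[1]{\langle #1\rangle}
\newcommand{\Meet}{\mathop{\mbox{\Large$\sqcap$}}}

\begin{document}

\title[The Price of Unknown Values in Sequential Circuits]{The Price of Unknown Values in Sequential Circuits: Upper Bounds, Lower Bounds, and the Power of the Join}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
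A sequential circuit that receives an unknown input bit may carry the uncertainty for ever, and it can end up reporting outputs as unknown even when they are determined.
We establish the cost of avoiding this loss in the four-valued model of digital circuits of Ghica, Kaye and Sprunger.
Given a Boolean sequential circuit of size $s$, we ask for a circuit that produces the most informative output possible at every tick of an unbounded run in which at most $k$ input bits are unknown.
The answer depends on whether wires may be joined.
With joins, size $2^{O(k)}s^{O(1)}$ and $4^k s^{O(1)}$ registers suffice, and $\Omega(4^k/k)$ registers can be necessary.
Without joins, which is the classical setting of hazard-free circuits, size $2^{2^{(1+\varepsilon)k}}s^{O(1)}$ suffices for every $\varepsilon>0$, and $2^{2^{k+1}-O(k^2)}$ registers can be necessary.
Previous constructions were exponential in the number of registers, or grew with the length of the run, already for $k=1$.
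The lower bounds are unconditional and allow arbitrary gates and instantaneous feedback.
In particular, an $r$-bit counter with one extra control can tolerate $\log r$ unknown bits in polynomial size with joins, but needs $2^{\Omega(r)}$ registers without them.
\end{abstract}

\maketitle

\section{Introduction}

In 1957 Huffman proved that every Boolean function can be wired up so that an unknown input never spoils an output that does not depend on it~\cite{Huf57}.
He also noticed that the repair could be expensive.
Sixty years later the expense was shown to be exponential in general, but polynomial when only a constant number of inputs are unknown~\cite{IKL19}.
These results concern circuits without memory.

Memory changes the problem.
Suppose that a two-bit counter holds $01$ and receives an unknown instruction to increment.
It now holds $01$ or $10$, so both of its registers are unknown, and the circuit can no longer tell that the count is not $00$.
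One unknown bit has erased two, and the damage can persist for the rest of the run.
To prevent this, the state must be stored in a redundant code, and the code must be maintained by gates that have no way of detecting which wires are unknown.

Ghica, Kaye and Sprunger~\cite{GKS26} give a compositional theory of sequential circuits in which this problem arises naturally.
Besides true and false, a wire may carry no information ($\bot$) or conflicting information ($\top$), and two wires may be \emph{joined} to pool their information.
Their completeness theorem says that finite-state monotone behaviours are realised by circuits, but its synthesis procedure spends a register on every state of a Mealy machine.
They also point out that the extra values invalidate familiar Boolean identities, and they propose reasoning about several possible executions at once to recover the lost precision.
Two questions remain.
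How large must a circuit be in order not to lose that precision?
And do $\top$ and the join add any computational power when the inputs and outputs never use $\top$?

We answer both.
Start with a Boolean sequential circuit of size $s$ with $r$ registers.
Call another circuit \emph{$k$-exact} for it if, on every run with at most $k$ unknown input bits, each output is unknown only when it really depends on those bits.
The positions of the unknown bits are not given in advance, and the run may be arbitrarily long.
The best previous bounds come from unrolling the run and applying~\cite{IKL19}, which gives a size that grows with the length of the run, or from the encoding of Bund, Lenzen and Medina~\cite{BLM22}, which has a wire for every set of at most $2^k$ of the $2^r$ states.
Our bounds are as follows, for any fixed $\varepsilon>0$.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lccc}
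\toprule
 & size sufficient & registers sufficient & registers necessary\\
\midrule
with joins & $16^k s^{O(1)}$ & $4^k s^{O(1)}$ & $4^k/(8k+8)$\\
without joins & $2^{2^{(1+\varepsilon)k}}s^{O(1)}$ & $2^{2^{k+1}+k+1}\,r$ & $2^{2^{k+1}-O(k^2)}$\\
\bottomrule
\end{tabular}
\end{center}

The first contribution is the construction with joins (Theorem~\ref{thm:join}).
It hashes the possible states into cells and runs the original logic on every cell, using $\top$ to represent the empty ones.

The second contribution is the construction without joins (Theorem~\ref{thm:nojoin}).
It shows that removing $k$-bit hazards from a sequential circuit is fixed-parameter tractable, with a polynomial dependence on the size of the circuit rather than on its number of states.
A separate construction minimises the number of registers (Proposition~\ref{prop:registers}).
All three constructions tolerate any number of unknown bits, provided that at most $2^k$ configurations are possible at each tick.

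The third and main contribution is the pair of lower bounds (Theorems~\ref{thm:lower-join} and~\ref{thm:lower-nojoin}).
They hold for one simple counter, of size $O(k)$ in the first row and $O(2^k)$ in the second.
The difficulty is that an implementation may remember arbitrary information about its past, and $k$ unknown bits give an adversary very little control over that information.
We regain control using a theorem on permutation groups that Babai proved for his graph isomorphism algorithm~\cite{Bab16}.

The cost of $k$ unknown bits is therefore singly exponential with joins and doubly exponential without them.
Polynomial size buys tolerance of about $\log s$ unknown bits in the first case, and only about $\log\log s$ in the second.

\section{Circuits and unknown values}

\subsection{Values and gates}

We use Belnap's four values~\cite{Bel77}, written as pairs of bits.
Logarithms are to base two.

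\begin{defi}[Values]
A \emph{value} is a pair $v=(v^\tru,v^\fls)\in\{0,1\}^2$, whose components are its \emph{rails}.
We write $\bot=(0,0)$, $\tru=(1,0)$, $\fls=(0,1)$ and $\top=(1,1)$, and set
\[
\V=\{\bot,\fls,\tru,\top\},\qquad \T=\{\bot,\fls,\tru\},\qquad \B=\{\fls,\tru\}.
\]
The \emph{information order} $\sqsubseteq$, the \emph{join} $\sqcup$ and the \emph{meet} $\sqcap$ are defined rail by rail, and extend componentwise to words.
The logic gates are
\[
u\land v=(u^\tru\land v^\tru,\,u^\fls\lor v^\fls),\qquad
u\lor v=(u^\tru\lor v^\tru,\,u^\fls\land v^\fls),\qquad
\neg v=(v^\fls,v^\tru).
\]
\end{defi}

All these operations are monotone for $\sqsubseteq$.
The logic gates preserve $\T$, on which they are Kleene's connectives, but the join does not.
We identify $\B$ with the field $\F_2$ by $\fls=0$ and $\tru=1$.
The meet of a non-empty set of Boolean values is their common value if they agree, and $\bot$ otherwise.
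The meet of the empty set is $\top$.

\begin{exa}[Meets and multiplexers]\label{ex:mux}
Comparing rails shows that $u\sqcap v=(u\land v)\lor((u\lor v)\land\bot)$, so meets can be built from gates.
Similarly, the classical hazard-free multiplexer
\[
(u\land\neg c)\lor(v\land c)\lor(u\land v)
\]
produces $u$ when $c=\fls$, produces $v$ when $c=\tru$, and produces $u\sqcap v$ when $c=\bot$.
\end{exa}

\subsection{Sequential circuits}

\begin{defi}[Circuits]
A \emph{combinational circuit} is an acyclic network of the gates $\land,\lor,\neg,\sqcup$ and the constants $\bot,\fls,\tru$, in which wires may fork freely.
A \emph{sequential circuit} with $R$ registers, $n$ inputs and $m$ outputs consists of an initial state in $\T^R$ and a combinational \emph{core} $\V^{R}\times\V^n\to\V^{R}\times\V^m$.
At each tick the core maps the current state and input to the next state and output.
The \emph{size} of a circuit is its total number of gates, registers, inputs and outputs.
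A circuit is \emph{join-free} if it does not use $\sqcup$.
It is \emph{Boolean} if it is join-free and neither its constants nor its initial state use $\bot$.
\end{defi}

\begin{rem}\label{rem:models}
These are the gate-level circuits of~\cite{GKS26} in Mealy form, with registers and constants taken as primitive.
Our lower bounds will use only that the core is a monotone function and, in the join-free case, that it preserves $\T$.
They therefore hold for any library of such gates.
They also hold in the presence of instantaneous feedback, since taking a least fixed point preserves both properties.
\end{rem}

\subsection{Exact implementations}

A \emph{specification} $M$ is a Boolean sequential circuit.
We write $s$ for its size, $r\geq1$ for its number of registers, $n\geq1$ for its number of inputs, $m$ for its number of outputs, and $p=r+n$.
A \emph{configuration} is a pair in $\B^r\times\B^n=\B^p$.
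The core of $M$ computes a transition function $\delta\colon\B^p\to\B^r$ and an output function $\lambda\colon\B^p\to\B^m$.

\begin{defi}[Ideal output]
A \emph{history} is a finite sequence of words in $\T^n$.
A \emph{resolution} of a word or history $\alpha$ replaces each $\bot$ by a Boolean value, and $\res(\alpha)$ is the set of resolutions.
Let $S(\alpha)$ be the set of states that $M$ reaches on the resolutions of $\alpha$.
For a history $\alpha=\beta a$ with last word $a$, the \emph{possible configurations} and the \emph{ideal output} are
\[
Z(\alpha)=S(\beta)\times\res(a),\qquad \widehat M(\alpha)=\Meet_{z\in Z(\alpha)}\lambda(z).
\]
The \emph{ambiguity} of $\alpha$ is the maximum of $|Z(\alpha')|$ over its non-empty prefixes $\alpha'$.
\end{defi}

\begin{defi}[Exactness]
A sequential circuit $D$ is \emph{exact} at a non-empty history $\alpha$ if its output at the last tick of $\alpha$ is $\widehat M(\alpha)$.
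It is a \emph{$k$-exact} implementation of $M$ if it is exact at every history with at most $k$ occurrences of $\bot$.
It is \emph{$K$-robust} if it is exact at every history of ambiguity at most $K$.
\end{defi}

A history with $k$ occurrences of $\bot$ has $2^k$ resolutions, so a $2^k$-robust circuit is $k$-exact.
We prove upper bounds for robustness and lower bounds for exactness.

\begin{rem}
If $D$ is exact at Boolean histories, then by monotonicity its output on any history $\alpha$ is below $\widehat M(\alpha)$.
So no circuit can improve on the ideal output.
For the same reason, an implementation that is given more uncertainty than it was built for may answer $\bot$, but never gives a wrong Boolean answer.
\end{rem}

\subsection{Sketches}

Our two main constructions store the set of possible states by recording the outcomes of some linear tests.

\begin{defi}[Tests and decoders]
A \emph{test} is a pair $(A,\Psi)$, where $A$ is an $\F_2$-linear map from $\B^p$ to a finite vector space and $\Psi$ is a subset of that space.
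Its \emph{predicate} is the Boolean function $z\mapsto[Az\in\Psi]$.
Its \emph{value} on a non-empty set $Z\subseteq\B^p$ is the meet of the values of this predicate on $Z$.
A family $\mathcal T$ of tests is \emph{closed} if with $(A,\Psi)$ it contains $(A,\Psi+v)$ for every vector $v$.

The \emph{sketch} $\sk(Z)\in\T^{\mathcal T}$ lists the values of all tests in $\mathcal T$.
A \emph{$K$-decoder} for $g\colon\B^p\to\B$ is a combinational circuit that maps $\sk(Z)$ to $\Meet_{z\in Z}g(z)$ whenever $1\leq|Z|\leq K$.
\end{defi}

\begin{lem}\label{lem:sketch}
Let $\mathcal T$ be a closed family of $\tau$ tests whose predicates have Boolean circuits with at most $\theta$ gates.
Suppose that every function $\B^p\to\B$ with a Boolean circuit of at most $s+\theta+1$ gates has a $K$-decoder of size at most $\sigma$.
Then $M$ has a $K$-robust implementation with $\tau$ registers and size $O(\tau n+(\tau+m)\sigma)$.
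It is join-free if the decoders are.
\end{lem}
\begin{proof}
After a history $\beta$ of ambiguity at most $K$, the registers will hold $\sk(S(\beta)\times\{0\})$.
They are initialised accordingly.

Let $a$ be the next input.
For $0\leq i\leq n$ put $Z_i=S(\beta)\times\res(a_1\cdots a_i\,0\cdots0)$, and let $e_i\in\B^p$ be the unit vector of the $i$-th input.
Then $Z_i$ is $Z_{i-1}$, $Z_{i-1}+e_i$ or their union, according as $a_i$ is $\fls$, $\tru$ or $\bot$.
The value of $(A,\Psi)$ on $Z_{i-1}+e_i$ is the value of $(A,\Psi+Ae_i)$ on $Z_{i-1}$, and the sketch of a union is the meet of the sketches.
So $\tau$ multiplexers from Example~\ref{ex:mux}, controlled by $a_i$, compute $\sk(Z_i)$ from $\sk(Z_{i-1})$.
After $n$ layers we have $\sk(Z(\beta a))$.

Suppose that $|Z(\beta a)|\leq K$.
Decoders for the $m$ components of $\lambda$ produce the ideal output.
Since $S(\beta a)=\delta(Z(\beta a))$, decoders for the $\tau$ functions $z\mapsto[A(\delta(z),0)\in\Psi]$ produce the required next state.
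\end{proof}

\section{Circuits with joins}

The meet of a set of configurations describes it exactly if the set is a singleton.
If the set is empty its meet is $\top^p$, which is harmless because it lies above every configuration.
We therefore look for a partition that places the possible configurations in different cells.
We cannot detect which partition succeeds, but the join lets us try them all at once.

\subsection{Separating configurations}

We use two levels of hashing, as in~\cite{FKS84}.
The first level relies on the following consequence of a theorem of Alon, Dietzfelbinger, Miltersen, Petrank and Tardos.

\begin{thm}[\cite{ADM99}]\label{thm:load}
Let $\kappa\geq1$ and $Z\subseteq\F_2^p$ with $|Z|\leq2^\kappa$.
For a uniformly random linear map $h\colon\F_2^p\to\F_2^\kappa$, the expected value of $\max_v|Z\cap h^{-1}(v)|$ is $O(\kappa^2)$.
\end{thm}

\begin{nota}
If $\F$ is a field of characteristic two, $a\in\F$ and $z\in\B^p$, we write $\ev_a(z)=\sum_i z_ia^{i-1}$.
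This is $\F_2$-linear in $z$.
\end{nota}

\begin{lem}\label{lem:cells}
Let $K=2^\kappa$ with $1\leq\kappa\leq p$.
There are a family $\mathcal H$ of $pK+1$ linear maps $\B^p\to\F_2^\kappa$ and a field $\F$ of characteristic two and order $p^{O(1)}$ with the following property.
For every $Z\subseteq\B^p$ with $1\leq|Z|\leq K$ there is an $h\in\mathcal H$ such that, for every $v$, some $\ev_a$ with $a\in\F$ is injective on $Z\cap h^{-1}(v)$.
\end{lem}
\begin{proof}
By Theorem~\ref{thm:load} and Markov's inequality there is an $L=O(\kappa^2)$ such that, for each $Z$, a random $h$ has at most $L$ elements of $Z$ in every fibre with probability at least $1/2$.
There are at most $2^{pK}$ sets $Z$.
So with positive probability, $pK+1$ independent maps include such an $h$ for every $Z$.

Choose $\F$ with $L^2p<|\F|\leq2L^2p$.
Two distinct words have the same image under $\ev_a$ for fewer than $p$ values of $a$.
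Hence on any set of at most $L$ words some $\ev_a$ is injective.
\end{proof}

\subsection{Evaluating the cells}

\begin{thm}\label{thm:join}
Every specification of size $s$ has a $K$-robust implementation of size $K^4s^{O(1)}$ with $K^2s^{O(1)}$ registers.
\end{thm}
\begin{proof}
Ambiguity never exceeds $2^p$, so we may assume that $K=2^\kappa$ with $1\leq\kappa\leq p$.
Take $\mathcal H$ and $\F$ from Lemma~\ref{lem:cells}.
The \emph{cells} are the sets
\[
P(h,v,a,u)=\{z: h(z)=v,\ \ev_a(z)=u\},\qquad h\in\mathcal H,\ v\in\F_2^\kappa,\ a,u\in\F,
\]
and there are $K^2s^{O(1)}$ of them.
The tests consist of the maps $z\mapsto(h(z),\ev_a(z),z_j)$, each paired with every singleton.
They form a closed family of $K^2s^{O(1)}$ tests, whose predicates have circuits of size $s^{O(1)}$.

Let $1\leq|Z|\leq K$.
For a cell $P$, a position $j$ and $b\in\B$, the sketch of $Z$ contains the value $y_{P,j,b}$ of the test `$z\in P$ and $z_j=b$'.
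This is $\fls$ precisely when no element of $Z\cap P$ has $z_j=b$.
Define a word $w_P$ by
\[
(w_P)_j=(y_{P,j,\tru}\land\bot)\sqcup\neg(y_{P,j,\fls}\land\bot).
\]
Its false rail at $j$ is on precisely when no element of $Z\cap P$ has $z_j=\tru$, and dually for its true rail.
So $w_P$ is the meet of $Z\cap P$, including when this set is empty.

Let $C$ be a Boolean circuit for $g\colon\B^p\to\B$.
We claim that
\[
\Phi=\bigsqcup_{h\in\mathcal H}\ \Meet_{v}\ \bigsqcup_{a\in\F}\ \Meet_{u}\ C\bigl(w_{P(h,v,a,u)}\bigr)
\]
is equal to $\gamma=\Meet_{z\in Z}g(z)$.

Fix $z\in Z$.
For every $h$ and $a$, the cell $P=P(h,h(z),a,\ev_a(z))$ contains $z$.
So $w_P\sqsubseteq z$, and $C(w_P)\sqsubseteq g(z)$ by monotonicity.
Choosing $v=h(z)$ and $u=\ev_a(z)$ in the two meets gives $\Phi\sqsubseteq g(z)$.
Hence $\Phi\sqsubseteq\gamma$.

Conversely, choose $h$, and then for each $v$ choose $a$, as in Lemma~\ref{lem:cells}.
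Each cell $P=P(h,v,a,u)$ contains at most one element of $Z$, so $w_P$ is either that element or $\top^p$.
In both cases $w_P\sqsupseteq z$ for some $z\in Z$, so $C(w_P)\sqsupseteq g(z)\sqsupseteq\gamma$.
Hence $\Phi\sqsupseteq\gamma$.

Thus $\Phi$ is a $K$-decoder for $g$.
It has size $K^2s^{O(1)}$ when $C$ has size $s^{O(1)}$, and Lemma~\ref{lem:sketch} completes the proof.
\end{proof}

\section{Circuits without joins}

Without $\top$ there is no harmless value for an empty cell.
We will instead obtain decoders from a game between two players.

\subsection{Games}

Let $\mathcal A$ and $\mathcal B$ be non-empty finite sets of inputs for Alice and Bob, and let each input determine a word in $\T^\tau$.
The players must find a coordinate at which their words carry opposite Boolean values.
This is the hazard-free version~\cite{IKS23} of the Karchmer--Wigderson game~\cite{KW90}, and we play it on an acyclic graph as in~\cite{Raz95,Sok17}.

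\begin{defi}[Protocol]
A \emph{protocol} is a finite acyclic graph of \emph{positions}.
Each position $v$ has sets $\mathcal A_v\subseteq\mathcal A$ and $\mathcal B_v\subseteq\mathcal B$, and at the root these are $\mathcal A$ and $\mathcal B$.
Each position that is not a sink belongs to a player.
If $v$ belongs to Alice, then $\mathcal A_v\subseteq\bigcup_c\mathcal A_c$ and $\mathcal B_v\subseteq\bigcap_c\mathcal B_c$, where $c$ ranges over the children of $v$.
The condition for Bob is symmetric.
Each sink $v$ is labelled by a coordinate, possibly negated, that is $\tru$ throughout $\mathcal A_v$ and $\fls$ throughout $\mathcal B_v$.
\end{defi}

\begin{lem}\label{lem:game}
A protocol with $W$ positions gives a join-free circuit with $O(W^2)$ gates that is $\tru$ on the words of $\mathcal A$ and $\fls$ on the words of $\mathcal B$.
\end{lem}
\begin{proof}
Replace each sink by its label, each position of Alice by the disjunction of its children, and each position of Bob by their conjunction.
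By induction from the sinks, the wire at $v$ is $\tru$ on $\mathcal A_v$ and $\fls$ on $\mathcal B_v$.
\end{proof}

It is convenient to describe a position as the contents of a \emph{board}.
The board holds control information and some statements, each about the input of just one player.
The sets $\mathcal A_v$ and $\mathcal B_v$ consist of the inputs that satisfy these statements.
In a move, one player writes a true statement about their own input, or statements are replaced by consequences of them.
We include only those moves that some input at the current position would make, so the sets are never empty.
If the board fits in $\ell$ bits and play cannot cycle, we obtain a protocol with $2^{O(\ell)}$ positions.

\subsection{Separating two lists}

Suppose that each player has a list of $K$ configurations, and that the lists are disjoint.
The players can find a differing bit for any one pair of entries, but remembering $K$ such bits would take $K\log p$ bits of the board.
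Instead, they maintain one evaluation point of a low-degree extension and merge each new bit into it.
Merging two evaluation points into one is a familiar step in interactive proofs~\cite{GKR15}; here it is done one coordinate at a time.

\begin{thm}\label{thm:nojoin}
There is a constant $c$ such that, for all $K\geq2$ and $0<\varepsilon\leq1$, every specification of size $s$ has a join-free $K$-robust implementation of size at most
\[
2^{cK^{1+\varepsilon}\log K}\,s^{c/\varepsilon}.
\]
\end{thm}
\begin{proof}
Put $b=\lceil K^\varepsilon\rceil\geq2$ and $d=\lceil\log p/\log b\rceil$.
Let $\F$ be a field of characteristic two with $2K^2b<|\F|\leq4K^2b$.
Then $\log|\F|=O(\log K)$ and $\log|\F|\leq(3+2/\varepsilon)\log b$, so
\begin{equation}\label{eq:seed}
d\log|\F|=O(\varepsilon^{-1}\log p+\log K).
\end{equation}
Fix $I\subseteq\F$ of size $b$, and identify the $p$ bit positions with distinct points of $I^d$.
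For $z\in\B^p$, let $P_z$ be the polynomial of degree less than $b$ in each of $d$ variables that agrees with $z$ at these points and vanishes on the rest of $I^d$.
For $\gamma\in\F^d$ the map $A_\gamma\colon z\mapsto P_z(\gamma)$ is $\F_2$-linear.

Our tests are the pairs $(A_\gamma,\Psi)$ with $\Psi\subseteq\F$ and $1\leq|\Psi|\leq K$.
This is a closed family of at most $|\F|^{d+K}$ tests, and each predicate has a circuit with $\theta=O((p+K)\log|\F|)$ gates.

Let $g\colon\B^p\to\B$ have a Boolean circuit $C$ with at most $s+\theta+1$ gates.
Constant functions have trivial decoders, so assume that $g$ is not constant.
Alice receives a list $z_1,\dots,z_K$ in $g^{-1}(\tru)$ and Bob receives a list $z'_1,\dots,z'_K$ in $g^{-1}(\fls)$.
Repetitions are allowed, and the word determined by a list is the sketch of its set of entries.

The board always holds a point $\gamma\in\F^d$ and the $2K$ values $P_{z_i}(\gamma)$ and $P_{z'_j}(\gamma)$.
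A pair $(i,j)$ is \emph{split} if its two recorded values differ.
The players begin by writing their values at $\gamma=0$, and then repeat the following steps.

\begin{enumerate}
\item If all $K^2$ pairs are split, they stop.
Let $\Psi$ be the set of Alice's recorded values.
The test $(A_\gamma,\Psi)$ is $\tru$ for Alice and $\fls$ for Bob, as required.
Otherwise, they write down the first pair $(i,j)$ that is not split.

\item They trace a difference back through $C$, starting at its output.
The board names one wire and records its opposite values on $z_i$ and $z'_j$.
At a negation they pass to the input wire.
At a conjunction, the player with value $\fls$ names an input wire with value $\fls$; the other player necessarily has $\tru$ there.
Disjunctions are dual, and a constant cannot be reached.
Each old wire is erased.
They arrive at a bit position, that is, a point $\gamma'\in I^d$, with recorded values $P_{z_i}(\gamma')\neq P_{z'_j}(\gamma')$.

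\item For $l=1,\dots,d$ in turn, they make the $l$-th coordinates of $\gamma$ and $\gamma'$ equal.
To do so, they write the restrictions of their $2K$ polynomials to the line through $\gamma$ in direction $l$.
They also write the restrictions of $P_{z_i}$ and $P_{z'_j}$ to the line through $\gamma'$ in that direction.
Every split pair gives a non-zero difference of univariate polynomials on the first line, and $(i,j)$ gives one on the second.
These at most $K^2+1$ differences have degree less than $b$, so some $\xi\in\F$ is a root of none of them.
The players set $\gamma_l$ and $\gamma'_l$ to the first such $\xi$, replace all recorded values by the evaluations at $\xi$, and erase the univariate polynomials.
Split pairs remain split, and the two values at $\gamma'$ remain different.

\item Now $\gamma=\gamma'$, so $(i,j)$ is split.
They erase $(i,j)$, $\gamma'$ and its two values, and return to the first step.
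\end{enumerate}

The number of split pairs increases on every pass, so play cannot cycle.
The board holds two points of $\F^d$, $O(Kb)$ field elements, the name of a wire, and $O(\log K+\log d)$ control bits.
By~\eqref{eq:seed} it fits in $O(K^{1+\varepsilon}\log K+\varepsilon^{-1}\log s)$ bits.

Lemma~\ref{lem:game} gives a join-free circuit that has the right value on $\sk(Z)$ whenever $1\leq|Z|\leq K$ and $g$ is constant on $Z$.
If $g$ is not constant on $Z$, choose $z,z'\in Z$ with $g(z)=\tru$ and $g(z')=\fls$.
Then $\sk(Z)$ is below both $\sk(\{z\})$ and $\sk(\{z'\})$, so the circuit produces $\bot$.
It is therefore a $K$-decoder, and Lemma~\ref{lem:sketch} gives the stated size.
\end{proof}

\subsection{Minimising the registers}

If we do not count gates, a random code gives a sharper bound.

\begin{prop}\label{prop:registers}
Every specification with $r$ registers has a join-free $K$-robust implementation with $2rK4^K$ registers.
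\end{prop}
\begin{proof}
Let $S,S'\subseteq\B^r$ be disjoint non-empty sets of size at most $K$.
A random function $e\colon\B^r\to\B$ is $\tru$ on $S$ and $\fls$ on $S'$ with probability at least $4^{-K}$.
There are at most $2^{2rK}$ such pairs, so some family of $2rK4^K$ functions separates all of them.
For each $e$ in the family, a register will hold the meet of $e$ over the set of possible states.

Each output and each new register value is then the meet of some function $g$ over $S\times\res(a)$, where $|S|\leq K$ and $a$ is the input.
Assume that $g$ is not constant.
Give Alice a pair $(S,a)$ for which $g$ is always $\tru$, and Bob a pair $(S',a')$ for which it is always $\fls$.
The two products are disjoint.
So either $S\cap S'=\emptyset$, and a register has opposite Boolean values, or $\res(a)\cap\res(a')=\emptyset$, and an input does.
The players can thus finish after writing out their whole inputs.
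Lemma~\ref{lem:game} gives a circuit for these cases, and monotonicity forces $\bot$ in the others, as in the previous proof.
\end{proof}

\section{Lower bounds}

\subsection{A counter}

Both lower bounds use the same specification.

\begin{defi}[Counter]
Let $r\geq2$ and $N=2^r$.
The specification $\Count_r$ has state set $\Z_N$, written in binary, and initial state $0$.
It has two inputs.
At each tick it outputs the most significant bit of its state.
It then adds one to the state if the first input is true, and afterwards exchanges the states $0$ and $1$ if the second input is true.
\end{defi}

This is a circuit of size $O(r)$.
An $N$-cycle and a transposition of adjacent points generate the symmetric group, so every permutation of $\Z_N$ is induced by a Boolean history.

For the rest of this section, fix $k\geq1$ and a $k$-exact implementation $D$ of $\Count_r$ with $R$ registers.
We write $\state\alpha\in\V^R$ for the state of $D$ after the history $\alpha$.
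By monotonicity, $\state\alpha\sqsubseteq\state w$ for every $w\in\res(\alpha)$.

\begin{lem}\label{lem:separate}
Let $\alpha$ and $\beta$ each have at most $k$ occurrences of $\bot$, and suppose that $S(\alpha)$ and $S(\beta)$ are disjoint sets of size at most $N/2$.
Then $\state\alpha\not\sqsubseteq\state\beta$.
If $D$ is join-free, some register holds opposite Boolean values in $\state\alpha$ and $\state\beta$.
\end{lem}
\begin{proof}
Take a Boolean history that moves $S(\alpha)$ into the upper half of $\Z_N$ and $S(\beta)$ into the lower half, and follow it by one more tick.
By exactness, $D$ ends this history with output $\tru$ when started from $\state\alpha$, and with output $\fls$ when started from $\state\beta$.
Since $\tru\not\sqsubseteq\fls$, the first claim follows by monotonicity.

If $D$ is join-free and no register holds opposite Boolean values, the two states have a common upper bound in $\T^R$.
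Started from there, $D$ would end with an output in $\T$ above both $\tru$ and $\fls$, which is impossible.
\end{proof}

Our aim is to find many histories to which this lemma applies, and whose resolutions lead $D$ to \emph{shared} states.
Sharing states of the counter is not enough, because $D$ may remember much more than the count.

\subsection{From circuits to groups}

Let $Q\subseteq\V^R$ be the set of states that $D$ reaches on Boolean histories.
Boolean histories act on $Q$ and on $\Z_N$, and we write all actions on the right.
By Lemma~\ref{lem:separate}, the state $\state w$ determines the state of the counter after $w$.
This defines a surjection $\pi\colon Q\to\Z_N$ with $\pi(qw)=\pi(q)w$.
In particular $R\geq1$.

\begin{defi}[Realisable tuple]
A tuple $(q_\omega)_{\omega\in\{0,1\}^l}$ in $Q$ is \emph{realisable} if there is a history with exactly $l$ occurrences of $\bot$ such that resolving them according to $\omega$ takes $D$ to $q_\omega$, for every $\omega$.
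\end{defi}

\begin{lem}\label{lem:group}
There are a non-empty set $\Omega\subseteq Q$, a group $G\leq\Sym(\Omega)$, a surjective homomorphism $\varphi\colon G\to\Sym(\Z_N)$ and an element $c\in G$ such that:
\begin{enumerate}
\item $\pi(qg)=\pi(q)\varphi(g)$ for all $q\in\Omega$ and $g\in G$, and $\varphi(c)$ is the map $x\mapsto x+1$;
\item if $(q_\omega)$ is a realisable tuple in $\Omega$, then so is $(q_\omega g)$ for each $g\in G$;
\item if $(q_\omega)$ is a realisable tuple in $\Omega$, then so is its \emph{double}, defined by $q_{\omega0}=q_\omega$ and $q_{\omega1}=q_\omega c$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose a Boolean history $u$ that minimises $|Qu|$.
After replacing $u$ by a power, we may assume that it acts idempotently on $Q$.
It then acts on $\Z_N$ as an idempotent permutation, that is, as the identity.
Put $\Omega=Qu$, so that $\pi(\Omega)=\Z_N$.

For any Boolean history $w$, the map $q\mapsto qwu$ sends $\Omega$ into itself.
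Its image is $Quwu$, so by minimality it is a permutation.
These permutations are closed under composition, and hence form a group $G$.
Let $\varphi$ send the permutation induced by $wu$ to the action of $w$ on $\Z_N$.
This is well defined because $\pi(\Omega)=\Z_N$, and it is a surjective homomorphism compatible with $\pi$.
Property~(2) follows by appending $wu$ to a history.

Let $a_0,a_1\in G$ be induced by $(\fls,\fls)u$ and $(\tru,\fls)u$, and put $c=a_1a_0^{-1}$.
Then $\varphi(c)$ adds one.
For~(3), append $(\bot,\fls)u$ and then a Boolean history that induces $a_0^{-1}$.
\end{proof}

\subsection{Supports}

A circuit with few registers can keep track of only a few points of $\Z_N$ as they are permuted.
Two theorems make this precise.
For $Y\subseteq\Z_N$, we regard $\Alt(Y)$ as the group of even permutations of $\Z_N$ that fix every point outside $Y$.

\begin{thm}[Subgroups of small index {\cite[Theorem 5.2A]{DM96}}]\label{thm:index}
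Let $N\geq32$ and $1\leq\rho\leq N/4$.
If $L\leq\Alt(\Z_N)$ has index less than $\binom N\rho$, then there is an $L$-invariant set $X$ with $|X|<\rho$ and $\Alt(\Z_N\setminus X)\leq L$.
\end{thm}

The cited statement has further cases, which our bounds on $N$ and $\rho$ exclude.

\begin{thm}[Unaffected stabilisers \cite{Bab16}]\label{thm:babai}
Let $G'\leq\Sym(\Omega)$, and let $\psi$ be a homomorphism from $G'$ onto an alternating group of degree greater than $\max(8,2+\log|\Omega|)$.
Call $q\in\Omega$ \emph{unaffected} if the restriction of $\psi$ to the stabiliser $G'_q$ is still onto.
Then the restriction of $\psi$ to the pointwise stabiliser of all the unaffected points is onto.
\end{thm}

Until the end of Section~\ref{sec:exchange}, we assume that $N\geq32R$.

\begin{lem}\label{lem:support}
Each $q\in\Omega$ has a \emph{support} $\supp(q)\subseteq\Z_N$ such that
\[
|\supp(q)|\leq2R,\qquad \pi(q)\in\supp(q),\qquad \Alt(\Z_N\setminus\supp(q))\leq\varphi(G_q),
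\]
and $\supp(qg)=\supp(q)\varphi(g)$ for all $g\in G$.
\end{lem}
\begin{proof}
The stabiliser $G_q$ has index at most $|\Omega|\leq4^R$ in $G$.
So $L=\varphi(G_q)\cap\Alt(\Z_N)$ has index at most $4^R$ in $\Alt(\Z_N)$.
Put $\rho=2R+1\leq N/4$.
Since $\binom N\rho\geq(N/\rho)^\rho>4^R$, Theorem~\ref{thm:index} provides a set $X$, which we take as $\supp(q)$.
Its complement is the unique orbit of $L$ with more than $N/2$ points.
This description commutes with conjugation, which gives the last claim.
Finally, $L$ fixes $\pi(q)$, so $\pi(q)$ is not in that orbit.
\end{proof}

\begin{defi}
For $X\subseteq\Z_N$, let $H_X$ be the group of all $g\in G$ such that $\varphi(g)\in\Alt(\Z_N\setminus X)$ and $g$ fixes every state whose support is contained in $X$.
\end{defi}

Directly from the definition, $H_{X'}\leq H_X$ when $X\subseteq X'$, and $g^{-1}H_Xg=H_{X\varphi(g)}$.
The next lemma says that we can freeze all the states supported in $X$ at once, and still permute the other points of the counter.

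\begin{lem}\label{lem:freeze}
If $|X|\leq N/2$, then $\varphi(H_X)=\Alt(\Z_N\setminus X)$.
\end{lem}
\begin{proof}
Apply Theorem~\ref{thm:babai} to the restriction of $\varphi$ to $G'=\varphi^{-1}(\Alt(\Z_N\setminus X))$.
The degree is at least $N/2\geq16R$, which exceeds $\max(8,2+\log|\Omega|)$.
If $\supp(q)\subseteq X$, then by Lemma~\ref{lem:support} every element of $\Alt(\Z_N\setminus X)$ lifts to $G_q$, and the lift lies in $G'$.
So $q$ is unaffected.
The pointwise stabiliser of the unaffected points is therefore contained in $H_X$.
\end{proof}

\subsection{Interchangeable states}\label{sec:exchange}

Some information, such as the parity of the number of increments, can be stored without referring to any point of $\Z_N$.
The following relation identifies states that agree on all information of this kind.

\begin{defi}
States $q,q'\in\Omega$ are \emph{interchangeable}, written $q\sim q'$, if $q'\in qH_X$ for some set $X$ of size $N/4$ that is disjoint from $\supp(q)\cup\supp(q')$.
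\end{defi}

\begin{lem}\label{lem:interchange}
The following hold.
\begin{enumerate}
\item If $q\sim q'$, then $q'\in qH_{X'}$ for every $X'$ of size at most $N/4$ that is disjoint from $\supp(q)\cup\supp(q')$.
\item The relation $\sim$ is an equivalence, and $q\sim q'$ implies $qg\sim q'g$ for all $g\in G$.
\item There is a subgroup $H\leq G$ with $\varphi(H)=\Alt(\Z_N)$ such that $q\sim qh$ for all $q\in\Omega$ and $h\in H$.
\end{enumerate}
\end{lem}
\begin{proof}
For~(1), put $Y=\supp(q)\cup\supp(q')$, so that $|Y|\leq4R\leq N/8$.
Enlarging $X'$ only shrinks $H_{X'}$, so we may assume that $|X'|=N/4$.
Let $q'=qh$ with $h\in H_X$, where $X$ is as in the definition.
Some even permutation of $\Z_N\setminus Y$ maps $X$ onto $X'$, and by Lemma~\ref{lem:freeze} it lifts to some $f\in H_Y$.
As $f$ fixes $q$ and $q'$, we have $q'=qf^{-1}hf\in qH_{X'}$.

For~(2), reflexivity and symmetry are immediate.
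For transitivity, apply~(1) with one set of size $N/4$ that avoids all three supports.
Invariance follows by conjugating with $g$.

For~(3), let $H$ be generated by the groups $H_W$ with $|W|=N/2$.
By Lemma~\ref{lem:freeze}, $\varphi(H)$ contains every $3$-cycle, so it is $\Alt(\Z_N)$.
Given $h\in H_W$ and $q\in\Omega$, choose $X\subseteq W$ of size $N/4$ avoiding the supports of $q$ and $qh$.
Then $h\in H_X$, so $q\sim qh$.
Transitivity extends this to all of $H$.
\end{proof}

The group $\Alt(\Z_N)$ is $(N-2)$-transitive.
So $H$ can move any set of at most $N/2$ points into any set that is at least as large, while preserving every class of $\sim$.

We can now prove the central result of this section.
Although a history has only $k$ unknown bits, the $2^k$ states that its resolutions reach can be chosen almost independently.

\begin{thm}[Pools]\label{thm:pools}
Let $m_0,\dots,m_k$ be integers with $m_j\geq\binom kj$, let $\mu$ be their sum, and suppose that $N\geq16R\mu$.
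Then there are disjoint sets $C_0,\dots,C_k\subseteq Q$ with $|C_j|=m_j$, such that $\pi$ is injective on their union and the following holds.
For every choice of subsets $P_j\subseteq C_j$ with $|P_j|=\binom kj$, there is a history $\alpha$ with exactly $k$ occurrences of $\bot$ such that
\[
\{\state w: w\in\res(\alpha)\}=P_0\cup\dots\cup P_k.
\]
\end{thm}
\begin{proof}
Since $\mu\geq2^k\geq2$, the assumption $N\geq32R$ holds.
Any $\mu$ supports together contain at most $N/8$ points.
Call a family of states \emph{scattered} if their supports are pairwise disjoint.
By Lemma~\ref{lem:support}, $\pi$ is injective on a scattered family.
Fix $q_*\in\Omega$, and write $|\omega|$ for the number of ones in $\omega$.

First we construct, for each $l\leq k$, a scattered realisable tuple $(q_\omega)_{\omega\in\{0,1\}^l}$ with $q_\omega\sim q_*c^{|\omega|}$.
For $l=0$ take $q_*$.
Given such a tuple for $l<k$, apply an element of $H$ that moves all its supports into the even residues, and then take the double.
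The result is realisable by Lemma~\ref{lem:group}.
The supports of the states $q_{\omega0}$ are disjoint sets of even residues, and those of the states $q_{\omega1}$ are their translates by one, which consist of odd residues.
So the new tuple is scattered.
Its entries lie in the required classes by Lemma~\ref{lem:interchange}(2) and~(3).

Next we choose $C_j$ inside the class of $q_*c^j$, in such a way that all $\mu$ chosen states form a scattered family.
This can be done one state at a time, by using $H$ to move the support of $q_*c^j$ away from the supports already used.
Using $H$ once more, we move the supports of the tuple $(q_\omega)_{\omega\in\{0,1\}^k}$ away from those of all the chosen states.

Finally, given the sets $P_j$, list their elements without repetition as $(p_\omega)$ with $p_\omega\in P_{|\omega|}$.
We replace the entries $q_\omega$ by the $p_\omega$ one at a time.
When it is the turn of $\omega$, let $X$ be the union of the supports of the other current entries.
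Then $|X|\leq N/8$, and $X$ avoids the supports of $q_\omega$ and $p_\omega$.
Since $q_\omega\sim p_\omega$, Lemma~\ref{lem:interchange}(1) gives $h\in H_X$ with $q_\omega h=p_\omega$.
This $h$ fixes all the other entries, and applying it preserves realisability.
Hence $(p_\omega)$ is realisable.
\end{proof}

\subsection{Counting registers}

For circuits with joins we need Bassalygo's bound on cover-free families~\cite{DR82}, whose short proof we include.

\begin{lem}\label{lem:coverfree}
Suppose that $m$ subsets of a set of size $y$ are such that none is contained in the union of at most $d$ others.
Then $y\geq\min\bigl(m,\binom{d+2}2\bigr)$.
\end{lem}
\begin{proof}
We use induction on $d$.
For $d=0$ the hypothesis says that the subsets are non-empty.
Let $d\geq1$.
If every subset has a point that lies in no other, then $y\geq m$.
Otherwise some subset $F$ is covered by the others, and so it must have at least $d+1$ points.
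Delete $F$ and all its points.
The remaining subsets satisfy the hypothesis for $d-1$, so $y\geq d+1+\min\bigl(m-1,\binom{d+1}2\bigr)$, which gives the claim.
\end{proof}

\begin{thm}\label{thm:lower-join}
If $k\geq1$ and $r\geq4k+5$, every $k$-exact implementation of $\Count_r$ has at least $4^k/(8k+8)$ registers.
\end{thm}
\begin{proof}
We may assume that $R\leq4^k$.
Put $i=\lfloor k/2\rfloor$ and $d=\binom ki$.
Take $m_i=\binom{d+2}2$, and $m_j=\binom kj$ for $j\neq i$.
As $d\leq2^{k-1}$, we have $\mu\leq2\cdot4^k$.
So $16R\mu\leq2^{4k+5}\leq N$, and Theorem~\ref{thm:pools} applies.

The registers of $D$ have $2R$ rails.
For $q\in C_i$, let $F(q)$ be the set of rails that are $0$ in $q$.
Suppose that $F(q)$ is covered by the sets $F(q')$ of at most $d$ other states $q'\in C_i$.
Extend these states to a set $P_i\subseteq C_i\setminus\{q\}$ of size $d$, put $P_j=C_j$ for $j\neq i$, and let $\alpha$ be the resulting history.

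The state $\state\alpha$ is below every element of $P_i$.
So every rail in $F(q)$ is $0$ in $\state\alpha$, which means that $\state\alpha\sqsubseteq q$.
But $q=\state w$ for a Boolean history $w$, and $S(w)=\{\pi(q)\}$ is disjoint from $S(\alpha)=\pi(P_0\cup\dots\cup P_k)$.
This contradicts Lemma~\ref{lem:separate}.

Lemma~\ref{lem:coverfree} now gives $2R\geq\binom{d+2}2\geq d^2/2$.
The result follows from the standard estimate $d\geq2^k/\sqrt{2k+2}$.
\end{proof}

Without joins, two different situations must be told apart by a single register that is Boolean in both.
This leads to a count of complementary pairs of sets, in the manner of Bollob\'as~\cite{Bol65}.

\begin{thm}\label{thm:lower-nojoin}
If $k\geq1$ and $r\geq2^{k+1}+k+5$, every join-free $k$-exact implementation of $\Count_r$ has at least
\[
\frac12\prod_{j=0}^k\binom{2\binom kj}{\binom kj}
\]
registers.
This number is at least $2^{2^k-1}$, and at least $2^{2^{k+1}-(k+1)(k+2)/2-1}$.
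\end{thm}
\begin{proof}
Write $d_j=\binom kj$.
The product is at most $2^{2^{k+1}}$, so we may assume that $R\leq2^{2^{k+1}}$.
Take $m_j=2d_j$.
Then $\mu=2^{k+1}$ and $16R\mu\leq N$, so Theorem~\ref{thm:pools} applies.

For a choice $P=(P_0,\dots,P_k)$, let $\alpha_P$ be the resulting history, and let $\overline P=(C_0\setminus P_0,\dots,C_k\setminus P_k)$ be the complementary choice.
The sets $S(\alpha_P)$ and $S(\alpha_{\overline P})$ are disjoint.
By Lemma~\ref{lem:separate}, there are a register $i_P$ and a value $b_P\in\B$ such that this register holds $b_P$ after $\alpha_P$ and $\neg b_P$ after $\alpha_{\overline P}$.

Suppose that $P\neq P'$ but $(i_P,b_P)=(i_{P'},b_{P'})$.
Since $|P_j|=|P'_j|$ for all $j$, some state $q$ lies in $P_j\setminus P'_j$ for some $j$.
This state is reached by a resolution of $\alpha_P$ and also by a resolution of $\alpha_{\overline{P'}}$.
Its register $i_P$ therefore holds a value above both $b_P$ and $\neg b_P$.
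That value is $\top$, which a join-free circuit cannot produce.

So the map $P\mapsto(i_P,b_P)$ is injective, and $2R\geq\prod_j\binom{2d_j}{d_j}$.
The two estimates follow from $\binom{2d}d\geq2^d$ and $\binom{2d}d\geq4^d/(2\sqrt d)$, using $\sum_jd_j=2^k$ and $d_j\leq2^k$.
\end{proof}

\section{The power of the join}

On histories with few unknown bits, the required behaviour involves only the values $\bot$, $\fls$ and $\tru$, and a join-free circuit can always provide it.
Nevertheless, using the fourth value internally can save an exponential amount of hardware.

\begin{cor}[Separation]\label{cor:separation}
Let $r\geq16$ and $k=\lfloor\log r\rfloor-2$.
Then $\Count_r$ has a $k$-exact implementation of size $r^{O(1)}$, but every join-free $k$-exact implementation has at least $2^{r/8-1}$ registers.
\end{cor}
\begin{proof}
The upper bound is Theorem~\ref{thm:join} with $K=2^k\leq r$.
Since $k\geq2$, we have $r\geq2^{k+2}\geq2^{k+1}+k+5$.
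So Theorem~\ref{thm:lower-nojoin} applies, and $2^k>r/8$.
\end{proof}

The bounds also locate the point at which polynomial size stops being enough.

\begin{cor}[Thresholds]
Let $k$ be a function of $s$, and consider the statement that all specifications of size at most $s$ have $k$-exact implementations of size $s^{O(1)}$.
\begin{enumerate}
\item With joins, the statement holds if and only if $k=O(\log s)$.
\item Without joins, it holds if $k\leq(1-\varepsilon)\log\log s$ for a constant $\varepsilon>0$, and it fails if $k-\log\log s$ is unbounded above.
\end{enumerate}
\end{cor}
\begin{proof}
The positive claims follow from Theorems~\ref{thm:join} and~\ref{thm:nojoin}; in the second case $K\leq(\log s)^{1-\varepsilon}$, so $K^{1+\varepsilon}\log K=o(\log s)$.
For the negative claims, take $\Count_r$ of size at most $s$ with $r=\Theta(s)$.
A $k$-exact circuit is $k'$-exact for all $k'\leq k$.
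Apply Theorem~\ref{thm:lower-join} with $k'=\min(k,\lfloor(r-5)/4\rfloor)$, and Theorem~\ref{thm:lower-nojoin} with $k'=\min(k,\lfloor\log r\rfloor-2)$.
\end{proof}

\begin{rem}
The lower bound in Corollary~\ref{cor:separation} is a phenomenon of long runs.
If the counter runs for only $r^{O(1)}$ ticks, we can unroll it and apply the construction of~\cite{IKL19} to each output.
For $k\leq\log r$ this gives a join-free circuit of size $r^{O(\log r)}$.
The exponential cost appears only when one fixed collection of registers must serve for much longer.
\end{rem}

\section{Conclusion}

We have determined how the memory needed to tolerate $k$ unknown input bits grows with $k$: it is $2^{(2+o(1))k}$ with joins and $2^{(2+o(1))2^k}$ without them, up to a polynomial in the size of the specification.
For gates the gaps are a little wider.
With joins the dependence on $k$ lies between $4^k/k$ and $16^k$, and without joins we do not know whether size $2^{O(2^k)}s^{O(1)}$ is attainable.
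The hash functions in Lemma~\ref{lem:cells} and the code in Proposition~\ref{prop:registers} are chosen at random, and it would be useful to have explicit ones.

The semantic setting is that of Ghica, Kaye and Sprunger~\cite{GKS26}, whose treatment of uncertain values follows several executions in parallel by means of extra syntax.
Theorem~\ref{thm:join} shows that their gate-level circuits can follow $K$ executions on their own, at a cost polynomial in $K$.
Corollary~\ref{cor:separation} gives a quantitative reason for working with a lattice of values, since removing its greatest element makes some behaviours exponentially more expensive.

The complexity of hazard-free combinational circuits was developed by Ikenmeyer, Komarath, Lenzen, Lysikov, Mokhov and Sreenivasaiah~\cite{IKL19}, and then by Jukna~\cite{Juk21}.
Their superpolynomial lower bounds are derived from monotone circuit complexity, whereas ours count registers and place no limit on the logic between them.
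The question of fixed-parameter tractability is raised for combinational circuits in~\cite{IKL19}.
For circuits with memory, Theorems~\ref{thm:nojoin} and~\ref{thm:lower-nojoin} show that it holds, and that the dependence on the parameter must be doubly exponential.

The closest earlier work is that of Bund, Lenzen and Medina~\cite{BLM22}, who build hazard-free parallel circuits for transducers with few states.
The idea of storing ternary answers to questions about the set of possible states is theirs.
Their encoding is doubly exponential in $k$ and exponential in the number of state bits.
For sequential implementations, our results show that the second dependence can be removed, and that the first cannot unless joins are available.
The same authors have recently designed codes that contain uncertainty in addition~\cite{BLM26}.

When $\bot$ models a metastable voltage, as in the work of Friedrichs, F\"ugger and Lenzen~\cite{FFL18}, the join-free bounds are the relevant ones.
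That work also considers masking registers, which are more powerful than ordinary ones and fall outside our model.

Supports obtained from subgroups of small index are a standard tool for computations that are required to be symmetric~\cite{BGS99,AD17}.
Our implementations are not required to have any symmetry.
The group action comes from their running for an unbounded time, and Babai's theorem, whose proof uses the classification of finite simple groups, lets us control many of their states at once.
The pool theorem uses little about the circuit beyond its number of states, so it may apply to other forms of fault-tolerant memory.

\begin{thebibliography}{ADM+99}

\bibitem[AD17]{AD17}
M.~Anderson and A.~Dawar.
On symmetric circuits and fixed-point logics.
\emph{Theory of Computing Systems}, 60(3), 2017.

\bibitem[ADM+99]{ADM99}
N.~Alon, M.~Dietzfelbinger, P.~B. Miltersen, E.~Petrank, and G.~Tardos.
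Linear hash functions.
\emph{Journal of the ACM}, 46(5), 1999.

\bibitem[Bab16]{Bab16}
L.~Babai.
Graph isomorphism in quasipolynomial time.
In \emph{STOC}, 2016. Full version: arXiv:1512.03547.

\bibitem[Bel77]{Bel77}
N.~D. Belnap.
A useful four-valued logic.
In \emph{Modern Uses of Multiple-Valued Logic}. Reidel, 1977.

\bibitem[BGS99]{BGS99}
A.~Blass, Y.~Gurevich, and S.~Shelah.
Choiceless polynomial time.
\emph{Annals of Pure and Applied Logic}, 100, 1999.

\bibitem[BLM22]{BLM22}
J.~Bund, C.~Lenzen, and M.~Medina.
Small hazard-free transducers.
In \emph{ITCS}, 2022. Extended version: arXiv:1811.12369.

\bibitem[BLM26]{BLM26}
J.~Bund, C.~Lenzen, and M.~Medina.
Codes for metastability-containing addition.
arXiv:2602.06467, 2026.

\bibitem[Bol65]{Bol65}
B.~Bollob\'as.
On generalized graphs.
\emph{Acta Mathematica Academiae Scientiarum Hungaricae}, 16, 1965.

\bibitem[DM96]{DM96}
J.~D. Dixon and B.~Mortimer.
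\emph{Permutation Groups}.
Springer, 1996.

\bibitem[DR82]{DR82}
A.~G. D'yachkov and V.~V. Rykov.
Bounds on the length of disjunctive codes.
\emph{Problemy Peredachi Informatsii}, 18(3), 1982.

\bibitem[FFL18]{FFL18}
S.~Friedrichs, M.~F\"ugger, and C.~Lenzen.
Metastability-containing circuits.
\emph{IEEE Transactions on Computers}, 67(8), 2018.

\bibitem[FKS84]{FKS84}
M.~L. Fredman, J.~Koml\'os, and E.~Szemer\'edi.
Storing a sparse table with $O(1)$ worst case access time.
\emph{Journal of the ACM}, 31(3), 1984.

\bibitem[GKR15]{GKR15}
S.~Goldwasser, Y.~T. Kalai, and G.~N. Rothblum.
Delegating computation: interactive proofs for muggles.
\emph{Journal of the ACM}, 62(4), 2015.

\bibitem[GKS26]{GKS26}
D.~R. Ghica, G.~Kaye, and D.~Sprunger.
A complete theory of digital circuits: denotational, operational, and algebraic semantics.
\emph{Logical Methods in Computer Science}, 22(2:34), 2026. arXiv:2201.10456.

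\bibitem[Huf57]{Huf57}
D.~A. Huffman.
The design and use of hazard-free switching networks.
\emph{Journal of the ACM}, 4(1), 1957.

\bibitem[IKL+19]{IKL19}
C.~Ikenmeyer, B.~Komarath, C.~Lenzen, V.~Lysikov, A.~Mokhov, and K.~Sreenivasaiah.
On the complexity of hazard-free circuits.
\emph{Journal of the ACM}, 66(4), 2019.

\bibitem[IKS23]{IKS23}
C.~Ikenmeyer, B.~Komarath, and N.~Saurabh.
Karchmer--Wigderson games for hazard-free computation.
In \emph{ITCS}, 2023. arXiv:2107.05128.

\bibitem[Juk21]{Juk21}
S.~Jukna.
Notes on hazard-free circuits.
\emph{SIAM Journal on Discrete Mathematics}, 35(2), 2021.

\bibitem[KW90]{KW90}
M.~Karchmer and A.~Wigderson.
Monotone circuits for connectivity require super-logarithmic depth.
\emph{SIAM Journal on Discrete Mathematics}, 3(2), 1990.

\bibitem[Raz95]{Raz95}
A.~A. Razborov.
Unprovability of lower bounds on circuit size in certain fragments of bounded arithmetic.
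\emph{Izvestiya: Mathematics}, 59(1), 1995.

\bibitem[Sok17]{Sok17}
D.~Sokolov.
Dag-like communication and its applications.
In \emph{Computer Science Symposium in Russia}, 2017.

\end{thebibliography}

\end{document}
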